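\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, latexsym, enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cc}{\ensuremath{\mathcal C}}
\newcommand{\cf}{\ensuremath{\mathcal F}}
\newcommand{\cs}{\ensuremath{\mathcal S}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\del}{\backslash}
\newcommand{\fsp}{\mathbin{\Join}}

\begin{document}
\title{Classes of Matroids That Have Splices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A splice of matroids $M(A)$ and $N(B)$ is a matroid on $A\cup B$
  that restricts to $M$ and contracts to $N$.  Bonin and Schmitt asked
  which classes of matroids contain a splice of every compatible pair
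  of their members.  We answer this question for all minor-closed
  classes whose excluded minors are connected, simple, and cosimple:
  such a class has splices if and only if it is the class of binary
  matroids, is the class of ternary matroids, or is closed under the
  free splice.  There are uncountably many classes of the third kind,
  and all of them contain the V\'amos matroid.  With no condition on
  the excluded minors, we determine the minimal minor-closed classes
  that have splices and contain the series-parallel matroids; there
  are exactly three.  We also characterize representability over a
  fixed finite field by a weaker splicing property, and we construct
  pairs of series-parallel matroids all of whose splices have a large
  uniform matroid or a large projective geometry as a minor.
\end{abstract}

\maketitle

\section{Introduction}

When two matroids in a class are glued together, one would like the
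result to stay in the class.  We show that, for the form of gluing
known as splicing, this demand is strong enough to produce finite
fields from purely combinatorial hypotheses, and to single out
$\GF(2)$ and $\GF(3)$ among them.

Splices were introduced by Bonin and Schmitt~\cite{BS} as a variant of
amalgams.  Matroids $M(A)$ and $N(B)$ are matched if
$M.(A\cap B)=N|(A\cap B)$, and a splice of them is a matroid
$L(A\cup B)$ for which $L|A=M$ and $L.B=N$.  Although amalgams often
fail to exist, every matched pair has a splice, and even a freest one,
the free splice $M\fsp N$.  The case of disjoint ground sets, where
the free splice is the free product of Crapo and Schmitt~\cite{CS},
was pursued by Bonin and Kung~\cite{BK}; Narayanan~\cite{Na} relates
splices to the linking of matroids.

Say that a class has splices if it contains a splice of each matched
pair of its members.  In \cite[Section~7]{BS}, Bonin and Schmitt ask
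which classes have splices, and they find two unrelated reasons for a
class to have them.  The first is unique representability~\cite{BL},
which applies to the binary and to the ternary matroids.  The second
is closure under the free splice, which holds, for instance, for the
matroids with no Fano minor.  Separate examples rule out several other
classes, and the case of regular matroids is left open.

Our main result, Theorem~\ref{thm:main}, says that there is no third
reason.  Call a minor-closed class standard if its excluded minors are
connected, simple, and cosimple, as they are for most of the classes
that occur in matroid theory.  We prove that \emph{a standard class
  has splices if and only if it is the class of binary matroids, is
  the class of ternary matroids, or is closed under the free splice}.
In particular, the binary and the ternary matroids form the only
standard classes that have splices and omit the V\'amos matroid.  No
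representability is assumed.  In this respect the theorem resembles
the classification of varieties of geometries by Kahn and
Kung~\cite{KK}; its nearest relative for amalgams is the
classification of ultrahomogeneous linear spaces by Devillers and
Doyen~\cite{DD}.

The difficulty is that a class with splices need only contain some
splice of a given pair, and we have no say in which.  After the
preliminaries in Section~\ref{sec:prelim}, we overcome this in
Section~\ref{sec:shift} by enlarging the pair so that any one splice
of the larger pair has, as minors, many splices of the original pair,
no two of which share an avoidable dependence.
Section~\ref{sec:main} contains the classification, along with a
weaker splicing property that characterizes the classes of
$\GF(q)$-representable matroids for all $q$.  In
Section~\ref{sec:free} we give a finite test for closure under the
free splice and show that uncountably many standard classes are
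closed under it.  Section~\ref{sec:general} treats minor-closed
classes that need not be standard.  We do not classify these
completely, but we show that, among those that have splices and
contain the series-parallel matroids, exactly three are minimal and
every other contains one of the three.  In Section~\ref{sec:sp} we
construct series-parallel matroids every splice of which has a large
uniform or projective minor, and we show that two regular matroids
need not have a regular splice.

For matroid theory that is used without explanation, see~\cite{Ox}.

\section{Preliminaries}\label{sec:prelim}

We first define standard classes.  We then recall the free splice and
reduce our questions to pairs of matroids whose ground sets differ in
one element each.

\subsection{Notation and terminology}

Matroids are finite, and classes are nonempty and closed under
isomorphism.  As in~\cite{BS}, we write $M(A)$ for a matroid on $A$,
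$M.X$ for $M/(A-X)$, and $I(X)$ and $I^*(X)$ for the matroids on $X$
whose elements are all isthmuses and all loops, respectively.  A
\emph{line} is a flat of rank two, and its \emph{points} are the flats
of rank one that it contains.  A class \emph{omits a line} if some
$U_{2,n}$ is not in it.

For $e\in E(M)$ and $f\notin E(M)$, let $P_e^fM$ be the extension of
$M$ in which $f$ is parallel to $e$, or is a loop if $e$ is a loop.
Let $S_e^fM=(P_e^fM^*)^*$ be the corresponding series extension.  Both
operations commute with the deletion and the contraction of any
element other than $e$ and $f$.  Also, $(P_e^fM)\del f=M=(S_e^fM)/f$
and
\begin{equation}\label{eq:ps}
  (P_e^fM)/e=(M/e)\oplus I^*(f),\qquad
  (S_e^fM)\del e=(M\del e)\oplus I(f).
\end{equation}

A minor-closed class is \emph{standard} if it contains $U_{1,2}$ and
is closed under direct sums and the operations $P_e^f$ and $S_e^f$.
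This is equivalent to the condition that all of its excluded minors be
connected, simple, and cosimple.  Examples include the graphic
matroids, the regular matroids, the gammoids, and the matroids that
are representable over a given field.  The members of the smallest
standard class are the \emph{series-parallel} matroids; we do not
require these to be connected.

\subsection{Elementary pairs}

Let $\Sp(M,N)$ be the set of splices of the matched matroids $M(A)$
and $N(B)$.  By \cite[Theorem~3.6]{BS}, this set has a greatest member
$M\fsp N$ in the weak order, and its rank function is
\begin{equation}\label{eq:rank}
  r_{M\fsp N}(X)=\min\{r_M(X\cap A)+|X-A|,\ r_N(X\cap B)+r_M(A-B)\}.
\end{equation}

A matched pair is \emph{elementary} if $|A-B|=|B-A|=1$.  For such a
pair we always write $A=E\cup a$ and $B=E\cup b$, and we let $K$ be
the common minor $M/a=N\del b$.  Its splices are the matroids $L$ with
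$L\del b=M$ and $L/a=N$.  For a splice $L$, set
$$
\Delta(L)=\{X\subseteq E\,:\,b\in\cl_L(X)\text{ and }a\notin\cl_L(X)\}.
$$
This family records how $L$ falls short of being free.

\begin{lem}\label{lem:defect}
  A splice $L$ of an elementary pair $(M,N)$ is $M\fsp N$ if and only
  if $\Delta(L)=\emptyset$.
\end{lem}

\begin{proof}
  A set that avoids $b$ or contains $a$ has the same rank in all
  splices.  For $X\subseteq E$, Equation~\eqref{eq:rank} gives
  $$
  r_{M\fsp N}(X\cup b)=\min\{r_L(X)+1,\ r_L(X\cup\{a,b\})\}.
  $$
  This is at least $r_L(X\cup b)$, and it is greater exactly when
  $b\in\cl_L(X)$ and $a\notin\cl_L(X\cup b)$, that is, when
  $X\in\Delta(L)$.
\end{proof}

Note that $\Delta(L)$ is empty if $a$ is a loop of $M$ or $b$ is an
isthmus of $N$.

\begin{lem}\label{lem:reduce}
  Let \cc\ be a minor-closed class.
  \begin{enumerate}[\rm (1)\,]
  \item If each elementary pair in \cc\ has a splice in \cc, then \cc\
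    has splices.
  \item If the free splice of each elementary pair in \cc\ is in \cc,
    then \cc\ is closed under the free splice.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $M(A)$ and $N(B)$ be matched members of \cc.  If one of $A$ and
  $B$ contains the other, then $M$ or $N$ is the only splice, so
  assume that $a\in A-B$ and $b\in B-A$.

  For (1), use induction on $|A-B|+|B-A|$.  If $|B-A|\geq 2$, then $M$
  and $N\del b$ have a splice $L_1\in\cc$, and $L_1$ and $N$ in turn
  have a splice in \cc; the latter is a splice of $M$ and $N$.  If
  $|A-B|\geq 2$, splice $M/a$ with $N$, and then splice $M$ with the
  result.

  For (2), use induction on $|A\cup B|$.  Let $L=M\fsp N$.
  Equation~\eqref{eq:rank} gives $L\del b=M\fsp(N\del b)$ and
  $L/a=(M/a)\fsp N$, so these matroids form an elementary pair in \cc.
  Their free splice is at least as free as $L$, and it is a splice of
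  $M$ and $N$.  It therefore equals $L$.
\end{proof}

\section{Many splices from one}\label{sec:shift}

In a matrix representation, splicing an elementary pair amounts to
filling in one missing entry, in row $a$ and column $b$.  The
construction in this section is an abstract way to add each of several
distinct constants to that entry, whatever the entry may be.  We use
it both to obtain free splices and to add points to lines.

Let $a$ be a nonloop of $M(A)$, and let $U=\{u_1,\ldots,u_k\}$, with
$k\geq 2$, be a set of new elements.  A matroid $M'$ on $A\cup U$ is
obtained from $M$ by \emph{attaching a $(k+1)$-point line at} $a$ if
$$
M'|A=M,\qquad M'|(U\cup a)\cong U_{2,k+1},\qquad r(M')=r(M)+1.
$$
In other words, $M'$ is a parallel connection of $M$ and $U_{2,k+1}$.

\begin{lem}\label{lem:shift}
  Let $(M,N)$ be an elementary pair in which $a$ is not a loop of $M$
  and $b$ is not an isthmus of $N$.  Obtain $M'$ from $M$ by attaching
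  the line $U\cup a$ at $a$, and obtain $N'$ from $S_b^{u_1}N$ by
  adding $u_2,\ldots,u_k$ parallel to $u_1$.  Then $(M',N')$ is an
  elementary pair.  If $L'$ is any splice of $M'$ and $N'$, then the
  matroids
  $$
  L_i=L'/u_i\del(U-u_i),\qquad 1\leq i\leq k,
  $$
  are splices of $M$ and $N$, and the families
  $\Delta(L_1),\ldots,\Delta(L_k)$ are pairwise disjoint.
\end{lem}

\begin{proof}
  The restrictions of $M'/a$ to $E$ and $U$ are $K$ and $U_{1,k}$, and
  its rank is $r(K)+1$, so $M'/a=K\oplus U_{1,k}$.  By
  Equation~\eqref{eq:ps}, this is also $N'\del b$.  No $u_i$ is in
  $\cl_{M'}(A)$, since otherwise $A$ would span $M'$; hence
  $M'/u_i\del(U-u_i)=M$.  The definition of $N'$ gives
  $N'/u_i\del(U-u_i)=N$.  Thus $L_i\in\Sp(M,N)$.

  Since $\{b,u_1\}$ is a cocircuit of $S_b^{u_1}N$, we have
  $b\notin\cl_{N'}(E)$, and so $b\notin\cl_{L'}(E)$.  Suppose that
  $X\in\Delta(L_i)\cap\Delta(L_j)$, where $i\neq j$.  In $L'$, the
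  element $b$ is spanned by $X\cup u_i$ and by $X\cup u_j$, but not by
  $X$.  The exchange property gives
  $$
  \cl_{L'}(X\cup u_i)=\cl_{L'}(X\cup b)=\cl_{L'}(X\cup u_j).
  $$
  This flat contains $u_i$ and $u_j$, so it contains $a$.  Therefore
  $a\in\cl_{L_i}(X)$, contrary to $X\in\Delta(L_i)$.
\end{proof}

\begin{pro}\label{pro:many}
  Let \cc\ be a standard class that has splices, and suppose that
  $U_{2,k+1}\in\cc$, where $k\geq 2$.
  \begin{enumerate}[\rm (1)\,]
  \item Each elementary pair in \cc\ has splices $L_1,\ldots,L_k$ in
    \cc, not necessarily distinct, for which the families
    $\Delta(L_i)$ are pairwise disjoint.
  \item If a line of a matroid $M\in\cc$ has at most $k$ points, then
    some single-element extension of $M$ in \cc\ adds a new point to
    that line.
  \end{enumerate}
\end{pro}

\begin{proof}
  Let $(\ast_k)$ be the statement that, for each $M\in\cc$ and each
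  nonloop $a$ of $M$, some member of \cc\ is obtained from $M$ by
  attaching a $(k+1)$-point line at $a$.  We first show that
  $(\ast_k)$ implies (1) and (2).

  In (1), if $a$ is a loop of $M$ or $b$ is an isthmus of $N$, take
  each $L_i$ to be any one splice in \cc.  Otherwise the matroids $M'$
  and $N'$ of Lemma~\ref{lem:shift} are in \cc, so they have a splice
  in \cc, and the lemma applies.

  For (2), let $a,f_1,\ldots,f_m$ represent the points of the line, so
  $1\leq m<k$.  Apply (1) to $M$ and $N=P_{f_1}^b(M/a)$.  In each
  $L_i$, the element $b$ is spanned by $\{a,f_1\}$ but not by $a$.  If
  $b$ is parallel to $f_j$ in $L_i$, then $\{f_j\}\in\Delta(L_i)$; for
  each $j$, this happens for at most one $i$.  Since $m<k$, the
  element $b$ is a new point in some $L_i$.

  It remains to prove $(\ast_k)$.  The matroid
  $S_{u_1}^{u_2}P_a^{u_1}M$ shows that $(\ast_2)$ holds, so we may use
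  (2) for lines with two points.  Take the direct sum of $M$ and a
  copy of $U_{2,k+1}$ on $U\cup a'$, and extend it to a matroid
  $Q\in\cc$ by adding a third point $c$ to the line through $a$ and
  $a'$.  Neither summand spans $c$, so both are restrictions of $Q/c$.
  Also, $Q/c$ has rank $r(M)+1$, and in it $a$ and $a'$ are parallel.
  Thus $Q/c\del a'$ is the matroid required by $(\ast_k)$.
\end{proof}

\section{The standard classes that have splices}\label{sec:main}

The two parts of Proposition~\ref{pro:many} lead to the two sides of
the classification.  If a class omits a line, then part (2) builds
projective geometries; if it does not, then part (1) yields free
splices.

\begin{pro}\label{pro:field}
  If a standard class \cc\ has splices and omits a line, then it is
  the class of $\GF(q)$-representable matroids for some prime power
  $q$.
\end{pro}

\begin{proof}
  Let $q$ be the largest integer with $U_{2,q+1}\in\cc$; since \cc\ is
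  standard, $q\geq 2$.  Contracting an element and using induction
  shows that a simple member of \cc\ of rank $r$ has at most
  $1+q+\cdots+q^{r-1}$ elements (this is Kung's bound~\cite{Ku}).
  Hence, given a simple matroid $M\in\cc$ of rank $r\geq 4$, we may
  choose a largest simple matroid $G\in\cc$ of rank $r$ that has $M$
  as a restriction.  By part (2) of Proposition~\ref{pro:many}, every
  line of $G$ has $q+1$ points.

  Suppose that a line $\ell$ of $G$ is disjoint from a hyperplane $H$.
  Extend a basis of $\ell$ to a basis of $G$ by a set $F$ of $r-2$
  elements of $H$.  In the rank-$2$ matroid $G/F$, the elements of
  $\ell$ give $q+1$ points and $H$ gives another, contrary to the
  choice of $q$.  Thus each line of $G$ meets each hyperplane, so $G$
  is modular.  It is connected since its lines have at least three
  points.  A simple connected modular matroid of rank at least four is
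  a projective geometry over a finite field
  \cite[Sections 6.1 and 6.9]{Ox}.  Therefore $q$ is a prime power and
  $G\cong\PG(r-1,q)$.

  Taking $M$ to be $U_{r,r}$ shows that \cc\ contains $\PG(r-1,q)$ for
  all $r\geq 4$, and so contains all $\GF(q)$-representable matroids.
  Taking $M$ to be the direct sum of $U_{4,4}$ and the simplification
  of any member of \cc\ gives the opposite inclusion.
\end{proof}

The next result is stated in \cite[Section~7.1]{BS}, where it is
deduced from a deletion and a contraction of the V\'amos matroid
$V_8$.  The deletion used there has a $U_{4,6}$-minor, so that example
does not cover $\GF(4)$.  We use instead a familiar source of
inequivalent representations (compare~\cite{Ka}).

\begin{pro}\label{pro:large}
  If $q\geq 4$, then the class of $\GF(q)$-representable matroids does
  not have splices.
\end{pro}

\begin{proof}
  Let $K(E)$ be $U_{2,4}\oplus U_{2,4}$, with the elements of each
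  summand listed in a fixed order; note that $K^*=K$.  Call a
  $\GF(q)$-representation of $K$ \emph{symmetric} if the two ordered
  quadruples are projectively equivalent, that is, have the same
  cross-ratio.  This property is not affected by row operations,
  column scaling, field automorphisms, or passing to the dual
  representation.  Since $q\geq 4$, there are both symmetric and
  nonsymmetric representations.

  Let $M^*$ and $N$ be copies of $\PG(3,q)$, with ground sets meeting
  in $E$, that extend a symmetric and a nonsymmetric representation of
  $K$, respectively.  Then $M.E=K=N|E$.  A $\GF(q)$-representation of
  a splice of $M$ and $N$ would yield representations of $M$ and $N$
  that induce the same representation of $K$.  By the fundamental
  theorem of projective geometry, representations of $M^*$ and of $N$
  are unique up to row operations, column scaling, and field
  automorphisms.  The induced representation would therefore be both
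  symmetric and nonsymmetric.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
  A standard class \cc\ has splices if and only if one of the
  following statements holds:
  \begin{itemize}
  \item[(a)] \cc\ is the class of binary matroids,
  \item[(b)] \cc\ is the class of ternary matroids, or
  \item[(c)] \cc\ is closed under the free splice.
  \end{itemize}
\end{thm}

\begin{proof}
  The classes in (a) and (b) have splices by
  \cite[Proposition~7.1]{BS}, and those in (c) have them by
  definition.  Conversely, assume that \cc\ has splices.  If \cc\
  omits a line, then Propositions~\ref{pro:field} and~\ref{pro:large}
  give (a) or (b).  Otherwise, given an elementary pair in \cc, apply
  part (1) of Proposition~\ref{pro:many} with $k=2^{|E|}+1$.  One of
  $k$ pairwise disjoint families of subsets of $E$ must be empty, so,
  by Lemma~\ref{lem:defect}, the free splice of the pair is in \cc.
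  Part (2) of Lemma~\ref{lem:reduce} now gives (c).
\end{proof}

Let \cf\ be the smallest minor-closed class that contains $U_{0,1}$
and $U_{1,1}$ and is closed under the free splice.  By
\cite[Section~7.5]{BS}, this class contains $V_8$ and all fundamental
transversal matroids.  It therefore contains all gammoids, and in
particular all uniform and all series-parallel matroids.  Every class
in case (c) contains \cf, so we have the following corollary.

\begin{cor}\label{cor:vamos}
  A standard class that omits $V_8$, or omits some gammoid, has
  splices if and only if it is the class of binary matroids or the
  class of ternary matroids.
\end{cor}

The remaining finite fields appear if splices are required only of
certain pairs.  Call an elementary pair \emph{bridging} if $N$ has a
three-element circuit $\{b,f,g\}$ with $f$ and $g$ in different
components of $K$.

\begin{thm}\label{thm:allq}
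  Let \cc\ be a standard class that omits a line.  Each bridging pair
  in \cc\ has a splice in \cc\ if and only if \cc\ is the class of
  $\GF(q)$-representable matroids for some prime power $q$.
\end{thm}

\begin{proof}
  The proof of Proposition~\ref{pro:field} uses only part (2) of
  Proposition~\ref{pro:many}.  In proving that part, and in proving
  $(\ast_k)$, we spliced only pairs $(M',N')$ that
  Lemma~\ref{lem:shift} constructs from pairs in which $b$ is parallel
  to an element $f_1$ of $N$.  Such a pair $(M',N')$ is bridging,
  since $\{b,f_1,u_1\}$ is a circuit of $N'$.  This proves one
  implication.

  For the other, let $(M,N)$ be a bridging pair, and write
  $K=K_1(E_1)\oplus K_2(E_2)$ with $f\in E_1$ and $g\in E_2$.
  Consider any extension of $K$ by $b$ in which $\{b,f,g\}$ is a
  circuit.  If $X\subseteq E$ spans $b$, then $X\cup E_2$ spans $f$,
  so $X$ spans $f$; likewise $X$ spans $g$.  Thus $X$ spans $b$ if and
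  only if it spans both $f$ and $g$, and so the extension is $N$.
  Hence adjoining to a representation of $M$ the sum of the columns
  $f$ and $g$ gives a representation of a splice.
\end{proof}

\section{Closure under the free splice}\label{sec:free}

We now examine case (c) of Theorem~\ref{thm:main}.  We first show that
a failure of closure under the free splice can be seen within two
elements of an excluded minor.  We then use this to show that there
are too many classes in case (c) to list.

\begin{pro}\label{pro:test}
  If a minor-closed class \cc\ is not closed under the free splice,
  then some elementary pair in \cc\ has a free splice $L$ such that
  \begin{enumerate}[\rm (1)\,]
  \item $L\del e$ and $L/e$ are in \cc\ for all $e\in E$, and
  \item one of $L$, $L\del a$, $L/b$, and $L/b\del a$ is an excluded
    minor for \cc.
  \end{enumerate}
\end{pro}

\begin{proof}
  By Lemma~\ref{lem:reduce}, some elementary pair $(M,N)$ in \cc\ has
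  its free splice $L$ outside \cc; choose one with $|E|$ least.  For
  $e\in E$, the families $\Delta(L\del e)$ and $\Delta(L/e)$ are empty
  because $\Delta(L)$ is.  Thus $L\del e=(M\del e)\fsp(N\del e)$ and
  $L/e=(M/e)\fsp(N/e)$, and (1) follows.  To reach an excluded minor
  from $L$, we therefore cannot remove an element of $E$; nor can we
  delete $b$ or contract $a$.  This gives (2).
\end{proof}

Thus, if the excluded minors have at most $n$ elements, then only free
splices on at most $n+2$ elements need to be checked.  Since the
excluded minors for the binary and the ternary matroids are known,
Theorem~\ref{thm:main} has the following consequence.

\begin{cor}
  There is an algorithm that decides, given a finite list of the
  excluded minors for a standard class, whether the class has splices.
\end{cor}

For the Fano plane, the next result is due to Bonin and Schmitt
\cite[Section~7.6]{BS}, whose argument also plays the lines through a
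point against the lines that avoid it.

\begin{pro}\label{pro:plane}
  For any finite projective plane $G$, the class of matroids with no
  minor isomorphic to $G$ is closed under the free splice.
\end{pro}

\begin{proof}
  Suppose not, and let $L=M\fsp N$ be as in
  Proposition~\ref{pro:test}; we identify $G$ with the excluded minor
  in (2).  By Lemma~\ref{lem:defect}, each subset of $E$ that spans
  $b$ in $L$ also spans $a$.

  First assume that $G$ is $L$ or $L\del a$.  Choose two lines of $G$
  that contain $b$ and not $a$.  Each of them spans $b$ even after $b$
  is removed, so each spans $a$ in $L$.  Submodularity gives
  $a\in\cl_L(b)$.  Since $G$ is simple, $G=L\del a$.  According as $a$
  is a loop or is parallel to $b$, we get $G=N$ or $G\cong M$, which
  is impossible.

  Now assume that $G$ is $L/b$ or $L/b\del a$.  Since $L/b\neq M$, the
  element $b$ is neither a loop nor an isthmus of $L$.  We claim that
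  some element $e$ of $G$ is on every line of $G$ that spans $a$ in
  $L/b$.  If $G=L/b$, take $e=a$.  If $G=L/b\del a$, then $a$ is not a
  loop of $L/b$, since $G\neq N/b$; so if two lines of $G$ span $a$,
  then $a$ is parallel to their common point.  The claim follows.

  A line $X$ of $G$ that avoids $e$ is a subset of $E$ that does not
  span $a$ in $L$.  It therefore does not span $b$, so $L|X=G|X$.  Fix
  two such lines, $X_1$ and $X_2$, and let $x$ be their common point.
  Each element of $G$ outside $X_1\cup X_2\cup e$ is on a line that
  avoids both $e$ and $x$, and that line meets $X_1\cup X_2$ twice.
  Hence $H=E(G)-e$ has rank three in $L$.

  If $G=L/b$, then $H=E$ and $r(L)=4$, so $\{a,b\}$ contains a
  cocircuit of $L$.  Neither $a$ nor $b$ is an isthmus, so they are in
  series, which gives the contradiction $G\cong N$.  If $G=L/b\del a$,
  then $r_L(E)=4$, since otherwise $G=M\del a$; thus
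  $e\notin\cl_L(H)$.  Each line of $G$ through $e$ now has rank three
  in $L$ and rank two in $L/b$, so it spans $b$, and hence $a$.
  Therefore $a$ and $e$ are parallel in $L/b$.  This gives
  $(L\del e)/b\cong G$, contrary to (1).
\end{proof}

\begin{cor}
  There are $2^{\aleph_0}$ standard classes that have splices.
\end{cor}

\begin{proof}
  For any set of primes, exclude the planes $\PG(2,p)$ with $p$ in the
  set.  The resulting class is standard and is closed under the free
  splice.  Different sets give different classes, since $\PG(2,p)$ is
  representable only in characteristic $p$.
\end{proof}

\section{Classes that need not be standard}\label{sec:general}

In this section we show that the property of having splices passes
from any minor-closed class to its maximal standard subclasses, to
which Theorem~\ref{thm:main} then applies.

A \emph{word} on a set $X$ is a finite sequence $w$ of operations
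$P_e^f$ and $S_e^f$ in which each $f$ is new and each $e$ either is in
$X$ or was introduced earlier.  If $X\subseteq E(M)$, then $wM$ is the
result of applying $w$ to $M$.  The matroid $M$ is a minor of $wM$,
and $w$ commutes with the deletion and contraction of elements that it
does not mention.  It follows that finitely many words
$w_1,\ldots,w_m$ on $X$ can be combined: if we give their new elements
distinct names and let $w$ be their concatenation, then each $w_iM$ is
a minor of $wM$, for every $M(X)$.

\begin{lem}\label{lem:word}
  Let $(M,N)$ be an elementary pair in a standard class \cs, and let
  $w$ be a word on $E\cup\{a,b\}$.  There is an elementary pair in
  \cs\ each of whose splices has a minor isomorphic to $wL$ for some
  $L\in\Sp(M,N)$.
\end{lem}

\begin{proof}
  If $e\in E$, then $(P_e^fM,P_e^fN)$ is an elementary pair.  In any
  splice $Q$ of this pair, $e$ and $f$ are parallel or are both loops,
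  since this is so in $Q\del b$.  Hence $Q=P_e^fL$, where
  $L=Q\del f\in\Sp(M,N)$.  The dual argument applies to $S_e^f$.  By
  induction, if $v$ is a word on the common elements of an elementary
  pair, then each splice of the pair to which $v$ has been applied is
  the result of applying $v$ to a splice of the original pair.

  To allow for operations at $a$ and $b$, set
  $$
  M^+=(P_a^{a'}M)\oplus I(b'),\qquad N^+=(S_b^{b'}N)\oplus I^*(a').
  $$
  By Equation~\eqref{eq:ps}, we have $M^+/a=N^+\del b$.  Let $Q$ be a
  splice of $M^+$ and $N^+$.  Then $L=Q\del a'/b'$ is in $\Sp(M,N)$.
  In $Q$, the elements $a$ and $a'$ are parallel or are both loops,
  while $b$ and $b'$ are in series or are both isthmuses.  Thus
  $Q\del a/b$ is $L$ with $a$ and $b$ renamed $a'$ and $b'$.  Let $v$
  be $w$ with the same renaming; it is a word on the common elements
  of $M^+$ and $N^+$.  Each splice of $vM^+$ and $vN^+$ is $vQ$ for
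  some $Q$ as above, and $(vQ)\del a/b=v(Q\del a/b)\cong wL$.
\end{proof}

\begin{thm}\label{thm:core}
  If a minor-closed class \cc\ has splices, then so does each maximal
  standard subclass \cs\ of \cc.
\end{thm}

\begin{proof}
  Call a matroid $W$ \emph{admissible} if $vW\oplus Y\in\cc$ for every
  word $v$ on $E(W)$ and every $Y\in\cs$.  The empty matroid is
  admissible, as are all minors of admissible matroids.  Fix an
  elementary pair $(M,N)$ in \cs.  We claim that if $W$ is admissible,
  then so is $W\oplus L$ for some $L\in\Sp(M,N)$.

  Suppose not.  Each operation in a word acts on one summand of a
  direct sum, so for each splice $L$ there are words $v_L$ and $w_L$
  and a matroid $Y_L\in\cs$ with
  $v_LW\oplus w_LL\oplus Y_L\notin\cc$.  There are finitely many
  splices.  Combine the words $v_L$ into $v$ and the words $w_L$ into
  $w$, and let $R$ be the direct sum of $vW$ and all the matroids
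  $Y_L$.  Then
  \begin{equation}\label{eq:bad}
    R\oplus wL\notin\cc\quad\text{for all }L\in\Sp(M,N).
  \end{equation}
  Let $(M_1,N_1)$ be the pair in \cs\ that Lemma~\ref{lem:word}
  provides for $w$.  Since $W$ is admissible, the matched matroids
  $R\oplus M_1$ and $R\oplus N_1$ are in \cc, so they have a splice
  $Q\in\cc$.  We have $Q|E(R)=R=Q.E(R)$, so $Q$ is the direct sum of
  $R$ and a splice of $M_1$ and $N_1$.  By the choice of $(M_1,N_1)$,
  this contradicts~\eqref{eq:bad}, and the claim is proved.

  The claim yields an infinite sequence $L_1,L_2,\ldots$ in $\Sp(M,N)$
  for which each direct sum $L_1\oplus\cdots\oplus L_t$ (of disjoint
  copies) is admissible.  Some splice $L$ occurs infinitely often, so
  every direct sum $W$ of copies of $L$ is admissible.  The minors of
  the matroids $vW\oplus Y$, for all such $W$, all words $v$, and all
  $Y\in\cs$, form a standard subclass of \cc\ that contains \cs\ and
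  $L$.  By maximality, $L\in\cs$.  Part (1) of Lemma~\ref{lem:reduce}
  completes the proof.
\end{proof}

\begin{cor}\label{cor:three}
  A minor-closed class that has splices and contains the
  series-parallel matroids contains all binary matroids, all ternary
  matroids, or all of \cf.  These three classes are the minimal
  classes with the stated properties.
\end{cor}

\begin{proof}
  The union of a chain of standard classes is standard, so the class
  has a maximal standard subclass.  Theorems~\ref{thm:core}
  and~\ref{thm:main} give the first assertion.  Each of the three
  classes has the stated properties, so it remains to see that none
  contains another.  The binary and the ternary classes are
  incomparable, and neither contains $U_{2,5}\in\cf$.  By
  Proposition~\ref{pro:plane}, neither $\PG(2,2)$ nor $\PG(2,3)$ is in
  \cf.
\end{proof}

For instance, \cite[Section~7.4]{BS} gives two transversal matroids
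whose free splice is not base-orderable, and $M(K_4)$ is binary and
ternary but not base-orderable.  By Corollary~\ref{cor:three}, no
minor-closed class that lies between the series-parallel and the
base-orderable matroids has splices.  The following example shows that
the corollary needs its hypothesis on series-parallel matroids.

\begin{exa}
  Direct sums of uniform matroids form a minor-closed class that has
  splices.  To see this, take an elementary pair in the class, and let
  $X\cup a$ and $Y\cup b$, with $X,Y\subseteq E$, be the components of
  $M$ and $N$ that contain $a$ and $b$.  In $K$, the set $X$ consists
  of loops or is a component with at least two elements, while $Y$
  consists of isthmuses or is such a component.  Hence $X$ and $Y$ are
  disjoint or equal.  If they are disjoint, then some splice has both
  $M|(X\cup a)$ and $N|(Y\cup b)$ as components.  Otherwise some
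  splice has a uniform component on $X\cup\{a,b\}$.  In both cases its
  other components are components of $K$.
\end{exa}

\section{Splices of series-parallel matroids}\label{sec:sp}

Corollary~\ref{cor:three} says that repeated splicing, starting from
series-parallel matroids, must produce large projective geometries or
large uniform matroids.  We now show that a single splice is enough.
We begin with a small example that settles the question about regular
matroids raised after \cite[Proposition~7.1]{BS}.

\begin{exa}
  Let $M$ be the cycle matroid of three triangles $\{a,u_i,v_i\}$ that
  share the edge $a$.  Let $N$ be the cycle matroid of a $4$-cycle in
  which one edge is $b$ and the others are doubled to form the pairs
  $\{u_i,v_i\}$.  These series-parallel matroids are matched.  If $L$
  is a splice, then $L/b$ has rank three and consists of three
  three-point lines through $a$.  If $L$ is binary, then $L/b$ is
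  therefore the Fano plane.  Thus no splice of $M$ and $N$ is regular.
\end{exa}

For the general construction, let $S$ and $T$ be disjoint sets of
sizes $s,t\geq 1$.  For each $a\in S$ and $b\in T$, take a pair
$U_{ab}=\{u_{ab},v_{ab}\}$ of new elements.  Let $M_{s,t}$ be the
cycle matroid of the graph that has, for each $a\in S$, a component
made up of the $t$ triangles $U_{ab}\cup a$, which share the edge $a$.
Let $N_{s,t}$ be the cycle matroid of the graph that has, for each
$b\in T$, a component that is a cycle of length $s+1$ in which one
edge is $b$ and the others are doubled to form the pairs $U_{ab}$.
Both matroids are series-parallel.  They are matched, since
$M_{s,t}/S$ and $N_{s,t}\del T$ are both the direct sum of the
parallel pairs $U_{ab}$.

We use the following theorem of Geelen and Nelson~\cite{GN}.  Let
$m\geq 1$, and suppose that a minor-closed class contains neither all
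uniform matroids of rank $m+1$ nor, for any $q$, all
$\GF(q)$-representable matroids.  Then there is an integer $c$ such
that each member of rank $r\geq 2$ is a union of at most $r^c$ sets of
rank at most $m$.

\begin{thm}\label{thm:universal}\mbox{}
  \begin{enumerate}[\rm (1)\,]
  \item Each binary splice of $M_{s,t}$ and $N_{s,t}$ has, up to
    isomorphism, every binary matroid of rank $s$ on $s+t$ elements as
    a minor.
  \item For each $n\geq 3$ there are $s$ and $t$ such that every
    splice of $M_{s,t}$ and $N_{s,t}$ has a minor isomorphic to
    $U_{n,2n}$ or to $\PG(n-1,q)$ for some $q$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $L$ be a splice.  For $b\in T$, a \emph{$b$-transversal} is a
  set $Z$ that consists of one element of $U_{ab}$ for each $a\in S$;
  thus $Z\cup b$ is a circuit of $L/S$.  If we choose a
  $b$-transversal for each $b$, then these sets together with $S$ form
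  a basis of $L$.  Contracting the transversals and restricting to
  $S\cup T$ gives a minor $Q$ that has $S$ as a basis.

  If $L$ is binary, then, identifying elements with vectors, we have
  $$
  v_{ab}=u_{ab}+a\qquad\text{and}\qquad
  b=\sum_{a\in S}u_{ab}+\sum_{a\in S}w_{ab}\,a
  $$
  for some $w_{ab}\in\GF(2)$.  In $Q$, the coefficient of $a$ in $b$
  is $w_{ab}$ if $u_{ab}$ was contracted, and $w_{ab}+1$ if $v_{ab}$
  was.  These choices are independent, so (1) holds.

  For (2), set $m=n-1$ and assume that $(2t)^m<2^s$.  We choose the
  transversals one at a time so that every subset of $T$ with at most
  $m+1$ elements is independent in $Q$.  Suppose that they have been
  chosen for the elements of $T'\subsetneq T$, let $L'$ be the result
  of contracting them, and assume that all subsets of $T'$ with at
  most $m+1$ elements are independent in $L'$.  In $L'$, the set $S$
  is independent and spans $T'$.  Fix $b\in T-T'$.  For each
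  $b$-transversal $Z$, the set $S\cup Z$ is independent in $L'$, so
  contracting $Z$ does not change the restriction to $S\cup T'$.

  Let $X\subseteq T'$ with $|X|\leq m$.  We claim that
  $b\in\cl_{L'}(X\cup Z)$ for at most $2^m$ of the $b$-transversals
  $Z$.  Choose $S'\subseteq S$ so that $X\cup S'$ is a basis of
  $\cl_{L'}(S)$; then $|S-S'|\leq m$.  If the claim fails, then there
  are distinct $b$-transversals $Z$ and $Z'$, both with this property,
  for which the set $D=\{a\in S\,:\,Z\cap U_{ab}\neq Z'\cap U_{ab}\}$
  is contained in $S'$.  The set $X\cup Z\cup Z'$ spans the
  independent set $X\cup Z\cup D$ and has the same size, so it too is
  independent.  Hence
  $$
  b\in\cl_{L'}(X\cup Z)\cap\cl_{L'}(X\cup Z')
  =\cl_{L'}(X\cup(Z\cap Z'))\subseteq\cl_{L'}(S\cup(Z\cap Z')).
  $$
  This is impossible because $Z\cup b$ is a circuit of $L'/S$, and so
  the claim holds.  There are at most $t^m$ sets $X$, and there are
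  $2^s>(2t)^m$ choices for $Z$.  Thus, for some $Z$, no such $X$ spans
  $b$ in $L'/Z$, and the construction continues.

  Now take $t=2^j$ and $s=m(j+1)+1$, with $t>m$.  The rank of $Q|T$ is
  between $m+1$ and $s$, and at least $2^j/m$ sets of rank at most $m$
  are needed to cover $T$.  Let $c$ be the integer that the theorem of
  Geelen and Nelson provides for the class of matroids that have none
  of the minors listed in (2).  If $j$ is large enough, then
  $2^j/m>s^c$, so $Q|T$ is not in that class, and neither is $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J.~E. Bonin and J.~P.~S. Kung.
Semidirect sums of matroids.
\emph{Ann. Comb.}, 19:7--27, 2015.

\bibitem{BS} J.~E. Bonin and W.~R. Schmitt.
Splicing matroids.
\emph{European J. Combin.}, 32:722--744, 2011.
Our references follow the numbering of arXiv:0902.0034.

\bibitem{BL} T.~Brylawski and D.~Lucas.
Uniquely representable combinatorial geometries.
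In \emph{Teorie Combinatorie (Rome, 1973)}, pages 83--104.
Accad. Naz. Lincei, Rome, 1976.

\bibitem{CS} H.~Crapo and W.~Schmitt.
The free product of matroids.
\emph{European J. Combin.}, 26:1060--1065, 2005.

\bibitem{DD} A.~Devillers and J.~Doyen.
Homogeneous and ultrahomogeneous linear spaces.
\emph{J. Combin. Theory Ser. A}, 84:236--241, 1998.

\bibitem{GN} J.~Geelen and P.~Nelson.
Projective geometries in exponentially dense matroids.~I.
\emph{J. Combin. Theory Ser. B}, 113, 2015.

\bibitem{Ka} J.~Kahn.
On the uniqueness of matroid representations over $\GF(4)$.
\emph{Bull. London Math. Soc.}, 20:5--10, 1988.

\bibitem{KK} J.~Kahn and J.~P.~S. Kung.
Varieties of combinatorial geometries.
\emph{Trans. Amer. Math. Soc.}, 271:485--499, 1982.

\bibitem{Ku} J.~P.~S. Kung.
Extremal matroid theory.
In \emph{Graph Structure Theory}, Contemp. Math. 147, pages 21--61.
Amer. Math. Soc., Providence, 1993.

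\bibitem{Na} H.~Narayanan.
Free products, principal sums, bipartition complete matroids and the
linking operation
$(\mathcal M_{SP}\vee\mathcal M_{PQ})\times(S\uplus Q)$.
arXiv:2610.14111, 2026.

\bibitem{Ox} J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, Oxford, 2011.

\end{thebibliography}

\end{document}
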